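\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=2.5cm,top=2.5cm,bottom=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{Optimal approximation order of rational functions of several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that rational functions of degree $n$ approximate every convex function from the Sobolev space $W^r_q(\Omega)$ on a cube $\Omega\subset\R^d$, $d\ge2$, with $L_p$-error $\cO(n^{-2})$, provided that $\frac rd+\frac1p-\frac1q>0$. This includes the uniform approximation of convex H\"older functions, and the order is exact for $0\le r\le2$. Without convexity the exact order is $n^{-r+(d-1)(1/q-1/p)_+}$, which improves the estimate $\cO(n^{-r/d})$ of DeVore and Yu. Both orders are reached by sharing the degree among dyadic cells according to their size. We also extend Popov's theorem on functions with a derivative of bounded variation to convex bodies in $\R^d$.
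\end{abstract}

\section{Introduction}

Rational approximation in one variable is well understood. On the classical smoothness classes it has the same order as approximation by splines with free knots, and it is often much better than polynomial approximation \cite{PP87}. Far less is known in several variables. A rational function of degree $n$ has about $n^d$ coefficients, but the usual way of building one, by adding localized pieces, uses up the degree after about $n$ pieces.

Davydov, Kozynenko and Skorokhodov \cite{DKS} obtained the optimal order of piecewise constant approximation on convex partitions by admitting flat cells and by extending the cell counting of Birman and Solomyak \cite{BS67} to dyadic cells whose number of degrees of freedom depends on their size. Here we apply this idea to rational approximation, with the degree as the quantity to be shared among the cells. It leads to exact orders on Sobolev classes and on classes of convex functions.

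Let $\Omega\subset\R^d$, $d\ge2$, be compact. Unless stated otherwise, $\Omega=[0,1]^d$. Denote by $\cP_n$ the real polynomials of total degree at most $n$, and for $1\le p\le\infty$ set
\[
R_n(f)_p:=\inf\big\{\|f-P/Q\|_{L_p(\Omega)}:\ P,Q\in\cP_n,\ Q>0\text{ on }\Omega\big\}.
\]
For $1\le q<\infty$ and $r>0$, let $W^r_q$ be the Sobolev or Sobolev--Slobodeckij space with the seminorm
\[
|f|^q_{W^r_q(\omega)}:=\sum_{|\beta|=r}\int_\omega|D^\beta f|^q
\quad\text{or}\quad
\sum_{|\beta|=\lfloor r\rfloor}\int_\omega\!\int_\omega\frac{|D^\beta f(x)-D^\beta f(y)|^q}{|x-y|^{d+(r-\lfloor r\rfloor)q}}\,dx\,dy,
\]
for integer and non-integer $r$, respectively, and let $W^0_q:=L_q$. We write $R_n(W^r_q)_p$ for the supremum of $R_n(f)_p$ over the unit ball of $W^r_q(\Omega)$, and $R^{\rm conv}_n(W^r_q)_p$ for the supremum over the convex functions in this ball. We work under the condition of compact embedding into $L_p(\Omega)$,
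\begin{equation}\label{emb}
\frac rd+\frac1p-\frac1q>0,
\end{equation}
and put $\theta:=(\frac1q-\frac1p)_+$. Positive constants $C,c$ depend only on $d$ and the fixed parameters of a statement, never on $n$ or $f$.

In one variable, following Newman's work on $|x|$ \cite{New64}, Popov \cite{Pop77} proved that
\begin{equation}\label{popov}
R_n(f)_\infty\le Cn^{-r}\operatorname{Var}f^{(r-1)},\qquad r=2,3,\dots
\end{equation}
Hence convex Lipschitz functions on an interval are approximated with order $n^{-2}$. The same is true of convex H\"older functions \cite[Chapter 5]{PP87}, while continuous convex functions bounded by one admit the order $n^{-1}$ \cite{PoPe77}.

For $d\ge2$, DeVore and Yu \cite{DY86} showed that, for integer $r$ satisfying \eqref{emb},
\begin{equation}\label{DY}
R_n(W^r_q)_p=\cO\big(n^{-r/d}\big),
\end{equation}
whereas polynomials give $\cO(n^{-r+d\theta})$. Bulanov \cite{Bul95} obtained the uniform estimate $\cO(n^{-1}\ln^2n)$ for H\"older functions of bounded Hardy variation. On convex Lipschitz functions polynomials have the order $n^{-1-1/p}$. Khatamov \cite{Kh94} studied rational approximation of functions with convex directional derivatives and obtained estimates of the polynomial order, which he showed to be sharp for $p\le1$. A convex function can also be replaced by a maximum of $n$ affine functions, but the resulting error is of order $n^{-2/d}$ \cite{BI75}. To our knowledge, no uniform estimate better than $\cO(n^{-1})$ was known for convex Lipschitz functions of $d\ge2$ variables, and the exact order on Sobolev classes with $q<p$ was unknown.

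Our main result (Corollary~\ref{cor} and Theorem~\ref{lb}) is that convex functions retain the univariate order in every dimension. Under \eqref{emb},
\begin{equation}\label{main1}
R^{\rm conv}_n(W^r_q)_p\asymp n^{-2},\qquad 0\le r\le2 .
\end{equation}
For the full Sobolev classes we prove, under the same condition, that
\begin{equation}\label{main2}
R_n(W^r_q)_p\asymp n^{-r+(d-1)\theta}.
\end{equation}
When $q<p$, this is better than both \eqref{DY} and the polynomial order. For example, on $W^2_2([0,1]^2)$ in the uniform norm those two estimates give $n^{-1}$, and the exact order is $n^{-3/2}$.

On an arbitrary convex body we prove a multivariate version of \eqref{popov} (Theorem~\ref{thP}). It implies that every continuous convex function satisfies
\begin{equation}\label{main3}
R_n(f)_\infty\le C\,\varpi\big(f,n^{-2}\diam\Omega\big),
\end{equation}
where $\varpi$ is the modulus of continuity. On the ball, unlike the cube, \eqref{main3} is sharp on every H\"older class. We leave open the case of equality in \eqref{emb} and the exact order in \eqref{main1} for $r>2$. The proofs for convex functions use a separation argument and do not give the approximants explicitly.

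The degree is shared in three ways. For \eqref{main2}, all cubes of side about $1/n$ are served together at the cost $\cO(n)$, and each smaller cube is charged separately. For \eqref{main1} with $p<\infty$, an anisotropic dyadic box $\omega$ receives the degree $\lfloor n|\omega|^\gamma\rfloor$. For $p=\infty$, the slab at distance $2^{-j}$ from a face receives a pole whose order decreases geometrically with $j$. The main new tool is Lemma~\ref{kernel}, which provides weights localized with respect to an arbitrary measure.

Several ingredients are borrowed. Cells are joined by a rational partition of unity, as in \cite{DY86}, and poles clustering at the boundary are classical in one variable \cite{New64,PP87}. Boxes that flatten towards the faces appear in entropy estimates for convex functions \cite{GS13}. Linear duality for rational approximation is used in \cite{She13}, and reweighting a measure by squares of polynomials in \cite{Las11,BKS17}. The double commutator in Lemma~\ref{kernel} is modelled on the IMS localization formula \cite{CFKS}.

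Section~\ref{count} contains the counting lemmas, and Section~\ref{loc} constructs the localized weights. Estimates from above are proved in Section~\ref{upper}, and estimates from below in Section~\ref{below}.

\section{Cell counting}\label{count}

Let $\cD_j$ be the set of dyadic subcubes of $[0,1]^d$ of side $2^{-j}$. The first lemma is a variant of the subdivision procedures of \cite{BS67,DKS} in which only the small cubes are counted.

\begin{lemma}\label{cubes}
Let $s>0$, $1\le q\le p\le\infty$, $q<\infty$ and $2^J\le n<2^{J+1}$. Let $e$ be a non-negative function of dyadic cubes with $\|e\|_{\ell_q(\cD_j)}\le2^{-js}$ for $j\ge J$. Starting from $\cD_J$, split a cube $\omega\in\cD_j$ into $2^d$ equal cubes whenever
\[
e(\omega)>\varepsilon_j:=n^{-1/q}\,2^{-(J+j)s/2}.
\]
This process stops. The resulting partition $\square$ has at most $Cn$ cubes of side less than $2^{-J}$, and
\[
\sum_{j\ge J}\|e\|_{\ell_p(\square\cap\cD_j)}\le Cn^{-s-\theta}.
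\]
\end{lemma}

\begin{proof}
At most $(2^{-js}/\varepsilon_j)^q=n2^{-(j-J)sq/2}$ cubes of $\cD_j$ are split. These numbers are eventually less than one, and their sum is at most $Cn$. Since $e\le\varepsilon_j$ on $\square\cap\cD_j$,
\[
\|e\|_{\ell_p(\square\cap\cD_j)}\le\varepsilon_j^{1-q/p}\,(2^{-js})^{q/p}\le n^{-\theta}2^{-(J+j)s/2}.
\]
Summation over $j$ completes the proof.
\end{proof}

Next, let $\mathcal B$ consist of all products of $d$ intervals of the form $[2^{-j},2^{1-j}]$ or $[1-2^{1-j},1-2^{-j}]$, $j\ge2$. These boxes tile $(0,1)^d$. We denote by $t\omega$ the concentric dilate of $\omega$, and note that $3\omega\subset[0,1]^d$ for $\omega\in\mathcal B$.

\begin{lemma}\label{boxes}
Let $\gamma>0$, $N_\gamma(\omega):=\lfloor n|\omega|^\gamma\rfloor$ and $\triangle:=\{\omega\in\mathcal B:N_\gamma(\omega)\ge1\}$. Then
\[
\#\triangle\le C\log^d(2n),\qquad
\sum_{\omega\in\mathcal B}N_\gamma(\omega)\le Cn,\qquad
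\sum_{\omega\in\mathcal B}\frac{|\omega|^{3\gamma}}{(1+N_\gamma(\omega))^2}\le Cn^{-2}.
\]
\end{lemma}

\begin{proof}
Every side of a box in $\triangle$ is at least $n^{-1/\gamma}$, which gives the first bound. The other two follow from $N_\gamma(\omega)\le n|\omega|^\gamma<1+N_\gamma(\omega)$ and $\sum_{\omega}|\omega|^\gamma=(2\sum_{j\ge2}2^{-j\gamma})^d<\infty$.
\end{proof}

In the third lemma the degree is shared among poles. Let $\Omega$ be any compact set, and let $\mathcal L$ be a finite, possibly empty, family of non-constant affine functions that are positive on $\Omega$. To each $L\in\mathcal L$ assign a positive integer $b(L)$, and let $B$ be an integer with $\sum_L1/b(L)\le B$. Set
\[
Q_k:=\prod_{L\in\mathcal L}L^{\lfloor k/b(L)\rfloor},\qquad
V_k:=\{P/Q_k:\ P\in\cP_{k+\deg Q_k}\},\qquad k\ge0.
\]
Then $\deg Q_k\le Bk$ and $\cP_k\subset V_k\subset V_{k+1}$. We call $u$ a \emph{coordinate of weight $b$} if $|u|\le1$ on $\Omega$, and either $u$ is affine and $b=1$, or $u$ is a constant multiple of $1/L$ with $L\in\mathcal L$ and $b=b(L)$.

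\begin{lemma}\label{poles}
If $u$ is a coordinate of weight $b$, then $uV_k\subset V_{k+b}$ for all $k\ge0$. For every non-empty set $S\subset\Omega$, the spaces of restrictions to $S$ satisfy
\[
\dim V_{2n}|_S\le(2B+2)^d\,\dim V_n|_S .
\]
\end{lemma}

\begin{proof}
The first claim holds because $Q_k$ divides $Q_{k+1}$, and $LQ_k$ divides $Q_{k+b(L)}$.

Put $\lambda:=2B+2$. Since $Q_{2n}$ does not vanish on $S$, we have $\dim V_{2n}|_S\le\dim\cP_{\lambda n}|_S$. Also $\dim V_n|_S\ge\dim\cP_n|_S$. To compare the two polynomial spaces we use standard monomials, as in the theory of Gr\"obner bases. Order the monomials by degree and then lexicographically. Call $x^\beta$ standard if it is not equal on $S$ to a linear combination of earlier monomials. The standard monomials of degree at most $m$ form a basis of $\cP_m|_S$. A multiple of a non-standard monomial is non-standard, so divisors of standard monomials are standard. Hence the componentwise map $\beta\mapsto\lfloor\beta/\lambda\rfloor$ sends standard exponents of degree at most $\lambda n$ to standard exponents of degree at most $n$. This map is at most $\lambda^d$-to-one.
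\end{proof}

\section{Localized weights}\label{loc}

We keep the setting of Lemma~\ref{poles}. The next lemma gives a kernel whose \emph{first} moments are of order $n^{-2}$ in the mean, for every measure $\mu$.

\begin{lemma}\label{kernel}
Let $\mu$ be a Borel probability measure on $\Omega$, and let $n\ge1$. There is a continuous symmetric kernel $K$ on $\Omega\times\Omega$ with $K(\cdot,y)\in V_{2n}$ for all $y$, such that
\[
d\nu(x,y):=K(x,y)^2\,d\mu(x)\,d\mu(y)
\]
is a probability measure with the following property. For every coordinate $u$ of weight $b$ and every bounded Borel function $G$,
\begin{align}
\Big|\int G(y)\big(u(x)-u(y)\big)\,d\nu\Big|&\le C_1b^3n^{-2}\sup|G|,\label{mom1}\\
\int\big(u(x)-u(y)\big)^2\,d\nu&\le2C_1b^3n^{-2},\label{mom2}
\end{align}
where $C_1:=2(2B+2)^d$.
\end{lemma}

\begin{proof}
Regard the $V_k$ as subspaces of $L_2(\mu)$. Their dimensions $D_k$ are those of their restrictions to the support of $\mu$. Their union is dense, since it contains all polynomials. Let $\Pi_k$ be the orthogonal projector onto $V_k\ominus V_{k-1}$, where $V_{-1}:=\{0\}$, and set
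\[
H:=\sum_{k\ge0}\chi_k\Pi_k,\qquad\chi_k:=\min\{1,(2-k/n)_+\}.
\]
The operator $H$ has rank at most $D_{2n}$. Choosing orthonormal bases in the ranges of the $\Pi_k$, we represent it by a continuous symmetric kernel $H(x,y)$ with $H(\cdot,y)\in V_{2n}$. Moreover,
\[
\iint H(x,y)^2\,d\mu(x)\,d\mu(y)=\tr H^2\ge D_n\ge1 .
\]
We take $K(x,y):=H(x,y)/(\tr H^2)^{1/2}$.

Let $U$ be the operator of multiplication by $u$. It is self-adjoint, $\|U\|\le1$, and by Lemma~\ref{poles} we have $\Pi_lU\Pi_k=0$ for $|l-k|>b$. Therefore the double commutator of $U$ with $H$ is
\[
A:=H^2U-2HUH+UH^2=\sum_{|m|\le b}\ \sum_k(\chi_{k+m}-\chi_k)^2\,\Pi_{k+m}U\Pi_k .
\]
For fixed $m$, the terms of the inner sum act on mutually orthogonal subspaces and have mutually orthogonal ranges. Each has norm at most $m^2/n^2$. Hence $\|A\|\le2b^3n^{-2}$. Since $A=HZ-ZH$ with $Z=HU-UH$, the rank of $A$ is at most $2D_{2n}$. Identifying $G$ with a multiplication operator, we obtain
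\[
|\tr(GA)|\le4b^3n^{-2}D_{2n}\sup|G| .
\]
On the other hand, computing the trace from the kernels gives
\[
\tr(GA)=2\iint G(y)H(x,y)^2\big(u(y)-u(x)\big)\,d\mu(x)\,d\mu(y).
\]
Divide by $2\tr H^2\ge2D_n$ and apply Lemma~\ref{poles} to get \eqref{mom1}. By the symmetry of $\nu$,
\[
\int(u(x)-u(y))^2\,d\nu=-2\int u(y)(u(x)-u(y))\,d\nu ,
\]
so \eqref{mom2} follows from \eqref{mom1} with $G=u$.
\end{proof}

The weights $K(\cdot,y)^2$ depend on $\mu$. A separation argument removes this dependence.

\begin{lemma}\label{sep}
Let $f\in C(\Omega)$, $\varepsilon>0$ and $\mathcal G\subset C(\Omega)$. Let $\mathcal W\subset C(\Omega)$ be a set of non-negative functions that is closed under multiplication by positive numbers. Suppose that for every Borel probability measure $\mu$ on $\Omega$ there are $w\in\mathcal W$ and $g\in\mathcal G$ with
\begin{equation}\label{dual}
\int w\,|f-g|\,d\mu<\varepsilon\int w\,d\mu .
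\end{equation}
Then there are finitely many $w_i\in\mathcal W$ and $g_i\in\mathcal G$ such that
\[
\sum_iw_i>0\quad\text{and}\quad\Big|f-\frac{\sum_iw_ig_i}{\sum_iw_i}\Big|<\varepsilon\quad\text{on }\Omega .
\]
\end{lemma}

\begin{proof}
The finite sums $\sum_iw_i(\varepsilon-|f-g_i|)$ form a convex cone in $C(\Omega)$. Suppose that it is disjoint from the open cone of strictly positive functions. By the theorems of Hahn--Banach and Riesz, some probability measure then has a non-positive integral against each of these sums. This contradicts \eqref{dual}. Hence one of the sums is strictly positive on $\Omega$, and both claims follow.
\end{proof}

We also need a standard polynomial peak. For odd $M$, let $T_M$ be the Chebyshev polynomial and $\sigma_M(t):=(T_M(t)/(Mt))^2$. This is an even polynomial, so $\sigma_M(|x|)\in\cP_{2M}$. From $|T_M(\sin\tau)|=|\sin M\tau|$ we get
\begin{equation}\label{peak}
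0\le\sigma_M(t)\le\min\{1,(Mt)^{-2}\}\ \text{ for }|t|\le1,\qquad
\sigma_M(t)\ge4/\pi^2\ \text{ for }|t|\le1/M .
\end{equation}

\section{Upper estimates for $R_n(f)_p$}\label{upper}

In each proof of this section it suffices to find an approximant of degree at most $Cn$. One then replaces $n$ by $\lfloor n/C\rfloor$ and uses a polynomial approximant for the remaining small values of $n$.

We begin with the Sobolev classes. Let $q\le p$ and $s:=r-d\theta$, so that $s>0$ by \eqref{emb}. Extend $f\in W^r_q(\Omega)$ to $\R^d$ with a comparable norm, and set $\Phi(\omega):=|f|^q_{W^r_q(\omega)}$. This set function is monotone, and its sum over cubes with disjoint interiors is at most $\Phi(\R^d)$. For every cube $\omega$, with side $h_\omega$ and center $x_\omega$, there is a polynomial $P_\omega$ of degree less than $r$ such that
\begin{equation}\label{SP}
\|f-P_\omega\|_{L_p(\omega)}\le Ch_\omega^{s}\,\Phi(\omega)^{1/q},
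\end{equation}
see \cite{BS67}. Fix an integer $k>2r+2d$ and put
\[
\varphi_\omega(x):=(1+|x-x_\omega|/h_\omega)^{-k},\qquad
e(\omega):=\|\varphi_\omega(f-P_\omega)\|_{L_p(\R^d)} .
\]

For $t\ge1$ and polynomials $P$ of degree less than $r$, we have $\|P\|_{L_p(t\omega)}\le Ct^{r+d}\|P\|_{L_p(\omega)}$. Apply this to $P_\omega-P_{t\omega}$, and use \eqref{SP} for both $\omega$ and $t\omega$. Since $s\le r$, we obtain
\[
\|f-P_\omega\|_{L_p(t\omega)}\le Ct^{2r+d}h_\omega^s\,\Phi(t\omega)^{1/q}.
\]
Hence $e(\omega)\le Ch_\omega^s\sum_{i\ge0}2^{i(2r+d-k)}\Phi(2^i\omega)^{1/q}$. The cubes $2^i\omega$, $\omega\in\cD_j$, fall into at most $2^{id}$ families with disjoint interiors. By Minkowski's inequality and the choice of $k$,
\begin{equation}\label{level}
\|e\|_{\ell_q(\cD_j)}\le C_2\,2^{-js}\|f\|_{W^r_q(\Omega)},\qquad j\ge0 .
\end{equation}

\begin{algorithm}\label{alg}
Normalize $f$ so that $C_2\|f\|_{W^r_q(\Omega)}=1$. Given $n$, construct the partition $\square$ of Lemma~\ref{cubes} for the function $e$. With $M:=2^{J+1}-1$, define
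\[
w_\omega(x):=\begin{cases}
\sigma_M\big(|x-x_\omega|/\sqrt d\big)^k,&\omega\in\square\cap\cD_J,\\[2pt]
\big(1+|x-x_\omega|^2/h_\omega^2\big)^{-k},&\omega\in\square\setminus\cD_J,
\end{cases}
\qquad
S_n:=\frac{\sum_{\omega\in\square}w_\omega P_\omega}{\sum_{\omega\in\square}w_\omega}.
\]
\end{algorithm}

\begin{theorem}\label{thS}
Let $r>0$, $1\le p\le\infty$ and $1\le q<\infty$ satisfy \eqref{emb}. Then
\[
R_n(f)_p\le Cn^{-r+(d-1)\theta}\|f\|_{W^r_q(\Omega)},\qquad f\in W^r_q(\Omega).
\]
\end{theorem}

\begin{remark}\rm
Only the case $q<p$ is new. The bases of rational functions of bounded degree in \cite{Pet00} offer another way to handle the small cubes.
\end{remark}

\begin{proof}
The case $p<q$ follows from the case $p=q$, so we assume $q\le p$ and use Algorithm~\ref{alg}. The weights of the cubes in $\cD_J$ are polynomials of degree at most $Cn$. By Lemma~\ref{cubes} there are at most $Cn$ other weights, each with a positive denominator of degree $2k$. Thus $S_n$ has degree at most $Cn$.

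By \eqref{peak}, all weights satisfy $w_\omega\ge c$ on $\omega$ and $0\le w_\omega\le C\varphi_\omega^2$ on $\Omega$. Hence $\sum_\omega w_\omega\ge c$ on $\Omega$, and
\[
|f-S_n|\le C\sum_{j\ge J}\ \sum_{\omega\in\square\cap\cD_j}\varphi_\omega\cdot\varphi_\omega|f-P_\omega| .
\]
Since $k>d$, we have $\sum_{\omega\in\cD_j}\varphi_\omega\le C$. By H\"older's inequality, the inner sum has $L_p$-norm at most $C\|e\|_{\ell_p(\square\cap\cD_j)}$. Lemma~\ref{cubes} now gives $\|f-S_n\|_{L_p(\Omega)}\le Cn^{-s-\theta}$, and $s+\theta=r-(d-1)\theta$.
\end{proof}

We turn to the multivariate version of \eqref{popov}. Below, $\partial_v$ is the derivative in the direction $v$.

\begin{theorem}\label{thP}
Let $\Omega\subset\R^d$ be a convex body and $r\ge2$ an integer. Suppose that $f\in C^r(\Omega)$ and $\psi\in C^2(\Omega)$ satisfy $|\partial_v^rf|\le\partial_v^2\psi$ on $\Omega$ for all unit vectors $v$. Then
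\[
R_n(f)_\infty\le C(d,r)\,(\diam\Omega)^{r-1}\,n^{-r}\max_\Omega|\nabla\psi|,\qquad n\ge r-1 .
\]
\end{theorem}

\begin{remark}\rm
The estimate passes to uniform limits, so the smoothness of $f$ and $\psi$ is only a convenience. The proof also works for $d=1$, where the choice $\psi''=|f^{(r)}|$ gives \eqref{popov}.
\end{remark}

\begin{proof}
By scaling, we may assume that $0\in\Omega$, $\diam\Omega=1$ and $|\nabla\psi|\le1$. Let $g_y\in\cP_{r-1}$ be the Taylor polynomial of $f$ at $y$. For $x=y+\rho v$ with $|v|=1$ and $\rho\ge0$,
\begin{equation}\label{taylor}
|f(x)-g_y(x)|\le\rho^{r-2}\int_0^\rho(\rho-t)\,\partial_v^2\psi(y+tv)\,dt=|x-y|^{r-2}D(x,y),
\end{equation}
where $D(x,y):=\psi(x)-\psi(y)-\langle\nabla\psi(y),x-y\rangle\ge0$.

Take $\mathcal L=\varnothing$ and $B=0$. Then $V_k=\cP_k$, and $x_1,\dots,x_d$ are coordinates of weight one. Let $M$ be the odd number among $n$ and $n+1$, and put $m:=\lceil2\sqrt{dC_1}\,\rceil M$. Given $\mu$, apply Lemma~\ref{kernel} with $m$ in place of $n$. The term $\psi(x)-\psi(y)$ has zero integral, because $\nu$ is symmetric. Therefore \eqref{mom1} and \eqref{mom2} yield
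\[
\int D\,d\nu\le dC_1m^{-2}\le M^{-2},\qquad
\int|x-y|^2\,d\nu\le2dC_1m^{-2}\le\tfrac12M^{-2}.
\]
By the second bound, the set $\{|x-y|\le1/M\}$ has $\nu$-measure at least $\frac12$. Put $\Sigma(x,y):=\sigma_M(|x-y|)^r$. By \eqref{peak}, we have $\int\Sigma\,d\nu\ge\frac12(4/\pi^2)^r$ and $\Sigma(x,y)|x-y|^{r-2}\le M^{2-r}$. Together with \eqref{taylor}, this gives
\[
\int\Sigma(x,y)\,|f(x)-g_y(x)|\,d\nu\le M^{-r}<\varepsilon\int\Sigma\,d\nu,\qquad\varepsilon:=3(\pi^2/4)^rM^{-r}.
\]
By Fubini's theorem, \eqref{dual} holds for some $y$ with $w=K(\cdot,y)^2\Sigma(\cdot,y)$ and $g=g_y$. Apply Lemma~\ref{sep} with $\mathcal G=\cP_{r-1}$, and with $\mathcal W$ the set of non-negative polynomials of degree at most $4m+2rM$. It provides a rational function of degree at most $Cn$ with error less than $\varepsilon$.
\end{proof}

\begin{corollary}\label{jack}
Every continuous convex function $f$ on a convex body $\Omega\subset\R^d$ satisfies \eqref{main3} for all $n\ge1$, with $C$ depending only on $d$.
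\end{corollary}

\begin{proof}
Let $t:=n^{-2}\diam\Omega$ and $\Lambda:=\varpi(f,t)/t$. The function
\[
f_\Lambda(x):=\min_{z\in\Omega}\big(f(z)+\Lambda|x-z|\big)
\]
is convex and $\Lambda$-Lipschitz on $\R^d$. Since $f(x)-f(z)\le(1+|x-z|/t)\,\varpi(f,t)$, we have $0\le f-f_\Lambda\le\varpi(f,t)$ on $\Omega$. Apply Theorem~\ref{thP} with $r=2$ to a mollification of $f_\Lambda$, taking $\psi$ equal to this mollification. In the limit we get $R_n(f_\Lambda)_\infty\le C\Lambda t=C\varpi(f,t)$.
\end{proof}

For H\"older functions, Corollary~\ref{jack} gives the order $n^{-2\alpha}$. On the cube, the full order $n^{-2}$ is recovered by assigning poles to the dyadic slabs along the faces.

\begin{theorem}\label{thH}
Let $0<\alpha\le1$, and let $f$ be convex on $\Omega=[0,1]^d$ with $|f(x)-f(y)|\le|x-y|^\alpha$. Then $R_n(f)_\infty\le C(d,\alpha)\,n^{-2}$.
\end{theorem}

\begin{proof}
Let $J:=\lceil\frac2\alpha\log_2(2n)\rceil$ and $\eta:=2^{-J}$. Replace $f$ by the function $f\big((x+(2\eta,\dots,2\eta))/(1+4\eta)\big)$, and mollify it at scale $\eta$. This changes $f$ on $\Omega$ by at most $C\eta^\alpha\le Cn^{-2}$. We may thus assume that $f$ is smooth and convex on $[-\eta,1+\eta]^d$ and satisfies the same H\"older condition there. By convexity,
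\begin{equation}\label{grad}
|\partial_if(y)|\le\big(\min\{y_i,1-y_i\}+\eta\big)^{\alpha-1},\qquad y\in\Omega .
\end{equation}

Let $\mathcal L$ consist of the functions $x_i+a$ and $1-x_i+a$, where $1\le i\le d$ and $a=2^{-j}$, $0\le j\le J$. To such an $L$ assign $b(L):=\lceil a^{-\alpha/4}\rceil$ and the coordinate $u:=a/L$. Denote the corresponding values of $a$ and $b(L)$ by $a_u$ and $b_u$. Then
\begin{equation}\label{sums}
\sum_u1/b_u\le C,\qquad\sum_ua_u^\alpha b_u^3\le C,
\end{equation}
with $C$ independent of $n$. In particular, $B$ can be chosen independently of $n$.

Fix $y\in\Omega$. We replace the tangent plane at $y$ by a function $g_y$ that is affine in the coordinates $u$. We describe the contribution of the $i$th variable when $y_i\le\frac12$. If $y_i>\frac12$, the same is done after the reflection $x_i\mapsto1-x_i$. Choose $a=2^{-j}$, $0\le j\le J$, with $a\le y_i+\eta<2a$. Let $u=a/(x_i+a)$, write $\delta u:=u(x)-u(y)$, and put
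\[
\xi_i(x):=\frac{(x_i-y_i)(y_i+a)}{x_i+a}=-\frac{(y_i+a)^2}{a}\,\delta u,\qquad
g_y(x):=f(y)+\sum_{i=1}^d\partial_if(y)\,\xi_i(x).
\]
We have $y_i<2a$, and $|\partial_if(y)|\le a^{\alpha-1}$ by \eqref{grad}. Hence
\begin{equation}\label{gy}
f(x)-g_y(x)=f(x)-f(y)+\sum_uG_u(y)\,\delta u,\qquad|G_u|\le9a_u^\alpha,
\end{equation}
with Borel functions $G_u$. We claim that
\begin{equation}\label{oneside}
f(x)-g_y(x)\ge-E(x,y),\qquad E(x,y):=C\sum_ua_u^\alpha(\delta u)^2,\qquad x\in\Omega .
\end{equation}

To prove this, define $z\in\Omega$ by $z_i:=x_i$ if $x_i\le4a$, and $z_i:=y_i$ otherwise. Convexity gives $f(z)\ge f(y)+\langle\nabla f(y),z-y\rangle$, so
\begin{equation}\label{split}
f(x)-g_y(x)\ge-\sum_{i=1}^d|x_i-z_i|^\alpha-\sum_{i=1}^d|\partial_if(y)|\,|z_i-y_i-\xi_i(x)| .
\end{equation}
If $x_i\le4a$, then $x_i=z_i$ and $|\delta u|\ge|x_i-y_i|/(15a)$. Therefore
\[
|z_i-y_i-\xi_i(x)|=\frac{(x_i-y_i)^2}{x_i+a}\le225\,a\,(\delta u)^2 .
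\]
If $x_i>4a$, then $|\delta u|\ge\frac13-\frac15$, and so
\[
|z_i-y_i-\xi_i(x)|=|\xi_i(x)|\le9a|\delta u|\le Ca(\delta u)^2 .
\]
In this second case, let $a'\ge4a$ be the largest power of two not exceeding $x_i$, and let $u':=a'/(x_i+a')$. Then $u'(y)\ge\frac23$ and $u'(x)\le\frac12$, whence
\[
|x_i-z_i|^\alpha\le(2a')^\alpha\le72\,(a')^\alpha(\delta u')^2 .
\]
Inserting these bounds in \eqref{split} proves \eqref{oneside}.

By \eqref{oneside}, we have $|f(x)-g_y(x)|\le f(x)-g_y(x)+2E(x,y)$. Given $\mu$, integrate this against the measure $\nu$ of Lemma~\ref{kernel}. Using \eqref{gy}, the symmetry of $\nu$, \eqref{mom1}, \eqref{mom2} and \eqref{sums}, we find
\[
\int|f(x)-g_y(x)|\,d\nu\le Cn^{-2}\sum_ua_u^\alpha b_u^3<C'n^{-2}.
\]
Thus \eqref{dual} holds for some $y$, with $w=K(\cdot,y)^2$, $g=g_y$ and $\varepsilon=C'n^{-2}$. Apply Lemma~\ref{sep} with $\mathcal W=\{v^2:v\in V_{2n}\}$, and with $\mathcal G$ the span of $1$ and the coordinates $u$. In the resulting quotient the common denominator $Q_{2n}^2$ of the weights cancels. The functions in $\mathcal G$ have the common denominator $\prod_LL$. Hence the degree of the approximant is at most $4(B+1)n+2d(J+1)\le Cn$.
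\end{proof}

For $p<\infty$ no smoothness is needed. Here the degree is shared among the boxes of Lemma~\ref{boxes}.

\begin{theorem}\label{thL}
Let $1\le p<q\le\infty$, and let $f\in L_q(\Omega)$ be convex on $(0,1)^d$. Then $R_n(f)_p\le C(d,p,q)\,n^{-2}\|f\|_{L_q(\Omega)}$.
\end{theorem}

\begin{proof}
Assume that $\|f\|_{L_q(\Omega)}\le1$, and use Lemma~\ref{boxes} with $3\gamma:=\frac1p-\frac1q$. For $\omega\in\triangle$, let $t=(t_1,\dots,t_d)$ be affine coordinates in which $\omega=[-1,1]^d$. A convex function and its Lipschitz constant on $[-2,2]^d$ are bounded by $C$ times its $L_1$-norm on $(-3,3)^d$ \cite[Section 6.3]{EG}. For $f$, in the coordinates $t$, this bound is at most $C|\omega|^{-1/q}$. Corollary~\ref{jack} gives $P,Q\in\cP_{N_\gamma(\omega)}$, with $Q>0$ on $2\omega$, such that
\begin{equation}\label{local}
|f-P/Q|\le C|\omega|^{-1/q}N_\gamma(\omega)^{-2}\quad\text{on }2\omega .
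\end{equation}
In particular, $|P/Q|\le Cn^{1/\gamma}$ on $2\omega$. Put $M:=n^{1+2/\gamma}$ and
\[
S_\omega:=\frac{PQ}{Q^2+P^2/M^2+\eta},
\]
where $\eta>0$ is small. Then $|S_\omega|\le M$ on $\R^d$. On $2\omega$ we have $|S_\omega-P/Q|\le|P/Q|^3M^{-2}+n^{-2}\le Cn^{-2}$ if $\eta$ is small enough. Thus \eqref{local} also holds for $S_\omega$.

For a positive integer $m$, define
\[
w_\omega:=\Big(1+\sum_{i=1}^d(2t_i/3)^{2m}\Big)^{-1},\qquad
W:=n^{-2}+\sum_{\omega\in\triangle}w_\omega,\qquad
S:=\frac1W\sum_{\omega\in\triangle}w_\omega S_\omega .
\]
We have $w_\omega\ge1/(d+1)$ on $\omega$, and $w_\omega\le(3/4)^{2m}$ outside $2\omega$. Choose $m\le C\log(2n)$ so that $n^2(3/4)^{2m}(1+M)\,\#\triangle\le n^{-2}$. By Lemma~\ref{boxes}, the degree of $S$ is at most $\sum_{\omega\in\triangle}(2N_\gamma(\omega)+2m)\le Cn$.

Now write
\[
f-S=\frac{n^{-2}}Wf+\sum_{\omega\in\triangle}\frac{w_\omega}W(f-S_\omega).
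\]
On the boxes of $\triangle$, the first term is at most $(d+1)n^{-2}|f|$ in absolute value. On any other box $\omega\in\mathcal B$,its $L_p$-norm is at most $\|f\|_{L_p(\omega)}\le|\omega|^{3\gamma}$, and $N_\gamma(\omega)=0$. By \eqref{local}, the term of the sum indexed by $\omega$ has $L_p(2\omega)$-norm at most $C|\omega|^{3\gamma}N_\gamma(\omega)^{-2}$. Outside $2\omega$ its norm is at most $n^2(3/4)^{2m}(1+M)$. Altogether,
\[
\|f-S\|_{L_p(\Omega)}\le Cn^{-2}+C\sum_{\omega\in\mathcal B}\frac{|\omega|^{3\gamma}}{(1+N_\gamma(\omega))^2}\le Cn^{-2}.\qedhere
\]
\end{proof}

Under \eqref{emb}, the space $W^r_q(\Omega)$ is embedded in some $L_{\tilde q}(\Omega)$ with $\tilde q>p$ if $p<\infty$, and in some H\"older space if $p=\infty$. Theorems~\ref{thS}, \ref{thH} and \ref{thL} can therefore be summarized as follows.

\begin{corollary}\label{cor}
Let $r\ge0$, $1\le p\le\infty$ and $1\le q<\infty$ satisfy \eqref{emb}. Then
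\[
R^{\rm conv}_n(W^r_q)_p=\cO(n^{-2}),\qquad
R_n(W^r_q)_p=\cO\big(n^{-r+(d-1)\theta}\big).
\]
\end{corollary}

\section{Estimates from below}\label{below}

All our lower bounds come from the fact that a rational function of degree $n$ has only $\cO(n)$ sign changes on a line or a circle. We write $x=(x_1,x')$.

\begin{lemma}\label{sign}
Let $g(x)=\zeta(x')\sin(8\pi nx_1)$, where $\zeta$ is continuous on $[0,1]^{d-1}$. Then $R_n(g)_p\ge\frac14\|g\|_{L_p(\Omega)}$ for $1\le p\le\infty$.
\end{lemma}

\begin{proof}
Fix $x'$. The function $P(\cdot,x')/Q(\cdot,x')$ changes sign inside at most $2n$ of the $4n$ periods of $\sin(8\pi nx_1)$. In each of the remaining periods, $|g-P/Q|\ge|g|$ on one of the two half-periods. This inequality therefore holds on at least a quarter of all half-periods, and $g$ has the same $L_p$-norm on each of them. It remains to take the $L_p$-norm in $x'$.
\end{proof}

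\begin{theorem}\label{lb}
Let $1\le p\le\infty$, $1\le q<\infty$ and $n\ge1$.
\begin{itemize}
\item[\rm(a)] $R_n(W^r_q)_p\ge cn^{-r+(d-1)\theta}$ for all $r\ge0$.
\item[\rm(b)] $R^{\rm conv}_n(W^r_q)_p\ge cn^{-2}$ for $0\le r\le2$. The orders in Theorems~\ref{thP}, \ref{thH} and \ref{thL} are also exact.
\item[\rm(c)] If $\Omega$ is the unit ball and $0<\alpha\le1$, there is a convex $f$ with $|f(x)-f(y)|\le|x-y|^\alpha$ and $R_n(f)_\infty\ge cn^{-2\alpha}$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Let $q\le p$. In Lemma~\ref{sign} take $\zeta(x')=\zeta_0(nx')$, where $\zeta_0\ne0$ is a smooth function supported in $(0,1)^{d-1}$. Then
\[
\|g\|_{L_p(\Omega)}\ge cn^{-(d-1)/p},\qquad\|g\|_{W^r_q(\Omega)}\le Cn^{r-(d-1)/q}.
\]
The second bound is immediate for integer $r$. For other $r$ it follows from the interpolation inequality between the two neighbouring integer orders. Dividing $g$ by its Sobolev norm proves (a). If $q>p$, take $\zeta=1$ instead.

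(b) Let $m:=n+2$ and $f(x):=x_1^2+(8\pi m)^{-2}\sin(8\pi mx_1)$. This function is convex, and its derivatives up to order two are bounded independently of $n$. If $S$ is rational of degree $n$, then $S-x_1^2$ has degree at most $m$. Lemma~\ref{sign} therefore gives $R_n(f)_p\ge cn^{-2}$. This also proves the exactness of Theorems~\ref{thH} and \ref{thL}. For Theorem~\ref{thP}, use $f=n^{-r}\sin(8\pi nx_1)$ and $\psi=(8\pi)^r|x|^2/2$.

(c) Let $v_1,\dots,v_m$, $m:=n+2$, be equally spaced points on a great circle of the unit sphere. Put $\tau:=1-\cos(\pi/m)\asymp n^{-2}$ and
\[
f(x):=\tau^{\alpha-1}\max_i\big(\langle x,v_i\rangle-\cos(\pi/m)\big)_+ .
\]
This convex function takes values in $[0,\tau^\alpha]$ and has Lipschitz constant $\tau^{\alpha-1}$, so it satisfies the H\"older condition. On the circle it takes the values $\tau^\alpha$ and $0$ alternately at $2m$ points. If $|f-P/Q|<\tau^\alpha/2$ on $\Omega$, then $P-\tau^\alpha Q/2$ has at least $2m$ sign changes on the circle. This is impossible for a trigonometric polynomial of degree at most $n$.
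\end{proof}

\end{document}
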